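\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Holomorphic tensors on products of Sasaki manifolds\\ via Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marchidanu proved that every holomorphic tensor on a product of two compact Sasaki manifolds is invariant under both Reeb flows. His proof goes through the algebraic geometry of the K\"ahler cones. We give a half-page proof from Liouville's theorem. It also covers bounded tensors on noncompact products, and it gives the analogous theorem of Ornea and Verbitsky for Vaisman manifolds. An independent appendix gives a short proof of Marchidanu's auxiliary theorem on Zariski closures.
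\end{abstract}

\section{Introduction}

\subsection{Definitions and statement}

A \emph{Sasaki manifold} is a Riemannian manifold $(S,g)$ together with a complex structure $J$ on the cone $C(S)=S\times\R_{>0}$ such that $dr^2+r^2g$ is K\"ahler and the homotheties $r\mapsto\lambda r$ are holomorphic. The \emph{Euler field} is $E=r\partial_r$, and the \emph{Reeb field} is $\xi=JE$.

We recall the basic properties of these fields. The field $E$ preserves $J$. Hence so does $JE$, and $[E,\xi]=0$. On any Riemannian cone $\nabla E=\mathrm{Id}$, so $\nabla\xi=J$ is skew-symmetric and $\xi$ is Killing. Since $\xi\perp E$, the field $\xi$ is tangent to $S=\{r=1\}$. Suppose that $\xi$ is complete, as it is when $S$ is compact. Then its flow $\rho^s$ on $S$ consists of isometries, and
\begin{equation}\label{action}
 z\cdot(x,r)=\bigl(\rho^{\Im z}(x),\;e^{\Re z}\,r\bigr)
\end{equation}
is a holomorphic action $\C\times C(S)\to C(S)$. Indeed, it is holomorphic in $(x,r)$ because $E$ and $\xi$ preserve $J$, and in $z$ because $\xi=JE$.

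Take two such manifolds $(S_1,g_1)$ and $(S_2,g_2)$. Then $\C^2$ acts on $C=C(S_1)\times C(S_2)$. Fix $\alpha\in\C\setminus\R$ and put
\[
 G_\alpha=\{(t,\alpha t):t\in\C\}\subset\C^2 .
\]
The element $(t,\alpha t)$ translates $(\log r_1,\log r_2)$ by $(\Re t,\Re\alpha t)$, and $t\mapsto(\Re t,\Re\alpha t)$ is a real linear isomorphism $\C\to\R^2$. So $G_\alpha$ acts freely and properly, and each orbit meets $S_1\times S_2=\{r_1=r_2=1\}$ exactly once, transversally. Therefore
\[
 M=C/G_\alpha=S_1\times S_2
\]
is a complex manifold, and $\pi\colon C\to M$ is a holomorphic submersion. This is the complex structure on $S_1\times S_2$ considered in \cite{M23,M26}.

A \emph{holomorphic tensor} on a complex manifold is a holomorphic section of a bundle $\cT=T^{\otimes p}\otimes(T^*)^{\otimes q}$, where $T$ is the holomorphic tangent bundle and $p,q\ge0$. Results about such sections also cover direct sums and subbundles of these bundles, and so cover forms, symmetric tensors and pluricanonical sections.

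\begin{theorem}\label{main}
Let $S_1,S_2$ be compact Sasaki manifolds of any dimensions, and let $\alpha\in\C\setminus\R$. Then every holomorphic tensor on $M=S_1\times S_2$ is invariant under the flows of both Reeb fields.

More generally, let $S_1,S_2$ be any Sasaki manifolds with complete Reeb fields. Then the same holds for every holomorphic tensor that is bounded in the product metric.
\end{theorem}

The first assertion is the main result of Marchidanu \cite[Theorem~7.3]{M26}. Compactness is not written in the statement there, but the proof uses it throughout. Example~\ref{heis} shows that it cannot simply be omitted.

\subsection{Previous work}

On a compact Vaisman manifold, holomorphic forms and vector fields are invariant under the Lee and anti-Lee flows, by work of Tsukada \cite{Ts}. Ornea and Verbitsky \cite[Theorem~5.1]{OVt} extended this to all holomorphic tensors, using algebraic cones, reflexive sheaves and Zariski closures.

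Marchidanu \cite{M26} adapted their method to $S_1\times S_2$. To my knowledge, his is the only existing proof for tensors of arbitrary type. He first proves invariance under the Zariski closure of a contraction. A thirteen-step argument then places the Reeb flows inside such closures. It uses quasi-regular approximation, the orbifold Kodaira embedding theorem, finite generation and normality of section rings, Remmert reduction, and a generic choice of contraction.

Two special cases follow from earlier general results.
\begin{itemize}
\item \emph{Forms.} Klemyatin \cite{Kl} proved, by elliptic theory, that a connected complex Lie group acting holomorphically and isometrically on a compact Hermitian manifold acts trivially on Dolbeault cohomology. This was applied to the Reeb flows on $S_1\times S_2$ in \cite[\S6]{M23}.
\item \emph{Vector fields.} Let $\mathfrak t$ be the Lie algebra of a maximal compact torus of automorphisms of a compact complex manifold. Ishida and Kasuya \cite[Lemma~2.1]{IK} showed that $\mathfrak t\cap J\mathfrak t$ commutes with all holomorphic vector fields. Their reason is the classical fact that a holomorphic unitary representation of a connected complex Lie group is trivial.
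\end{itemize}

\subsection{What is new}

The contribution is the proof in Section~\ref{proof}. It combines the isometric action used in \cite[\S6]{M23} with a pointwise form of the classical fact used in \cite{IK}. Working in a single fibre of $\cT$ treats all tensor types at once. Beyond the definitions above, the proof uses only Liouville's theorem. It needs no algebraic geometry, no elliptic theory, no finiteness theorem for spaces of sections, and no facts about automorphism or isometry groups.

The same argument gives the noncompact part of Theorem~\ref{main}, which appears to be new, and a short proof of the theorem of Ornea and Verbitsky (Corollary~\ref{vaisman}). It does not use the theorem on Zariski closures \cite[Theorem~4.1]{M26}. That theorem is of separate interest, so we reprove it in the appendix.

\section{The proof}\label{proof}

Any Riemannian metric on a complex manifold, Hermitian or not, induces a norm on the complexified tensor bundles, and hence on their subbundles $\cT$. Holomorphic isometries preserve this norm.

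\begin{lemma}\label{liouville}
Let $\C^k\times M\to M$, $(z,x)\mapsto a_z(x)$, be a holomorphic action on a complex manifold. Suppose that every $a_z$ is an isometry of a Riemannian metric $g$. Then $a_z^*\varphi=\varphi$ for every $z$ and every $g$-bounded holomorphic tensor $\varphi$.
\end{lemma}

\begin{proof}
Fix $x\in M$ and define a map into the finite-dimensional vector space $\cT_x$ by
\[
 F\colon\C^k\to\cT_x,\qquad F(z)=(a_z^*\varphi)(x).
\]
In local holomorphic coordinates, $F(z)$ is a polynomial in the components of $\varphi$ at $a_z(x)$ and the entries of the Jacobian $d_xa_z$ and its inverse. So $F$ is holomorphic. Since $a_z$ is an isometry,
\[
 |F(z)|=|\varphi(a_z(x))|\le\sup_M|\varphi|<\infty .
\]
By Liouville's theorem, $F(z)=F(0)=\varphi(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The action of $\C^2$ on $C$ commutes with $G_\alpha$, so it descends to an action $a$ on $M$, given by $a_z(\pi(y))=\pi(z\cdot y)$. This action is holomorphic, because the submersion $\pi$ has local holomorphic sections.

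As $\alpha\notin\R$, the numbers $t$ and $\alpha t$ are both purely imaginary only if $t=0$. Counting real dimensions gives
\[
 \C^2=G_\alpha\oplus(i\R)^2 .
\]
The first summand acts trivially on $M$. By \eqref{action}, the second acts by the Reeb flows:
\[
 a_{(is_1,\,is_2)}=\rho_1^{s_1}\times\rho_2^{s_2}\qquad(s_1,s_2\in\R).
\]
Hence every $a_z$ is an isometry of the product metric $g_1\oplus g_2$. By Lemma~\ref{liouville}, every bounded holomorphic tensor is invariant under all the maps $\rho_1^{s_1}\times\rho_2^{s_2}$. If $S_1$ and $S_2$ are compact, every holomorphic tensor is bounded.
\end{proof}

\section{Two complements}

\begin{corollary}[{Ornea--Verbitsky \cite[Theorem~5.1]{OVt}}]\label{vaisman}
Every holomorphic tensor on a compact Vaisman manifold is invariant under the Lee and anti-Lee flows, and hence under the closure of the group they generate.
\end{corollary}

\begin{proof}
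It is a basic property of Vaisman manifolds that the Lee field $\theta^\sharp$ and the anti-Lee field $J\theta^\sharp$ commute, preserve $J$ and are Killing (see \cite[\S2]{OVt} or \cite[\S4.1]{Kl}). So they generate a holomorphic action of $\C$ by isometries, and Lemma~\ref{liouville} applies.
\end{proof}

\begin{example}\label{heis}
Boundedness cannot be dropped from Theorem~\ref{main}, whatever the dimensions of the factors. On $\C\times\C^n$, $n\ge0$, with coordinates $(w,\zeta)$, put $r^2=\exp(2\Re w+|\zeta|^2)$. The form $\frac i2\partial\bar\partial r^2$ is the K\"ahler form of the metric
\[
 dr^2+r^2\bigl(\eta^2+|d\zeta|^2\bigr),\qquad
 \eta=d(\Im w)+\Im\sum_j\bar\zeta_j\,d\zeta_j .
\]
This is the cone over the Sasakian Heisenberg group $\R\times\C^n$, and the action \eqref{action} is translation in $w$. On a product of two such cones, the function $f=w_2-\alpha w_1$ is $G_\alpha$-invariant. So it descends to a holomorphic function on $M$. It satisfies $\xi_1f=-i\alpha$ and $\xi_2f=i$, so it is invariant under neither Reeb flow.
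\end{example}

\appendix
\section{Invariance under the Zariski closure}

Nothing above depends on this appendix. Here we reprove \cite[Theorem~4.1]{M26}. The proofs in \cite{OVt,M26} extend the tensor bundle to a coherent sheaf on the closed cone and study its jets. We keep their idea of reducing to finite-dimensional representations, but we need to extend only functions.

\subsection*{Setting}

As in \cite{M26}, let $X_1,X_2$ be normal closed algebraic cones of dimension at least $2$. Thus $X_j$ is a normal Stein variety, smooth away from a point $o_j$, which admits an automorphism contracting it to $o_j$. Put
\[
 X=X_1\times X_2,\qquad C=(X_1\setminus\{o_1\})\times(X_2\setminus\{o_2\}).
\]
Let $G=\C$ act holomorphically on $C$, with quotient map a holomorphic submersion $\pi\colon C\to M$ onto a complex manifold. Suppose that some element of $G$ acts as $\gamma=\gamma_1\times\gamma_2$, where $\gamma_j$ is a contraction of $X_j$ to $o_j$.

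A function is \emph{$\gamma$-finite} if it lies in a finite-dimensional $\gamma^*$-stable space of functions. To define the Zariski closure one needs the following result of Ornea and Verbitsky \cite[Theorem~2.12 and \S6]{OVc}: \emph{each $X_j$ is an affine variety whose regular functions are the $\gamma_j$-finite holomorphic functions.}

For each $j$, choose a finite-dimensional $\gamma_j^*$-stable space of functions that vanish at $o_j$ and generate $\C[X_j]$. These spaces embed $X$ as a closed subvariety of some $\C^N$, with $(o_1,o_2)=0$ and $\gamma\in\mathrm{GL}_N(\C)$. Every eigenvalue $\lambda$ of $\gamma$ has $|\lambda|<1$, because a corresponding linear eigenfunction satisfies $\lambda^nf(x)=f(\gamma^nx)\to0$ for all $x\in X$.

Let $H\subset\mathrm{GL}_N(\C)$ be the Zariski closure of $\langle\gamma\rangle$. It is commutative. It preserves the subvarieties $X$ and $X\setminus C$, so it acts on $C$.

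\begin{theorem}[{\cite[Theorem~4.1]{M26}}]\label{zariski}
The group $H$ commutes with $G$, and so acts on $M$. Every holomorphic tensor on $M$ is $H$-invariant.
\end{theorem}

The statement in \cite{M26} refers to sections of $\pi^*\cT$. As its abstract and proof make clear, the sections meant are those pulled back from $M$.

\begin{lemma}\label{finite}
Every $\gamma$-finite holomorphic function $f$ on $C$ is the restriction of a polynomial.
\end{lemma}

In particular, our algebraic structure on $X$ is the one that \cite{M26} defines by $\gamma$-finite functions.

\begin{proof}
Riemann's second extension theorem says that holomorphic functions on a normal complex space extend uniquely across analytic subsets of codimension at least $2$ \cite[Chapter~7]{GR}. So $f$ extends to a $\gamma$-finite function on $X$. By linearity we may assume that $f$ is a generalized eigenfunction of $\gamma^*$. Its eigenvalue $\lambda$ is nonzero, since $\gamma^*$ is injective. Choose $\sigma<1$ greater than the spectral radius of $\gamma$, and choose $k$ with $\sigma^k<|\lambda|$.

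Near $0$, the function $f$ extends holomorphically to a neighbourhood in $\C^N$. Taylor expansion gives $P\in\C[X]$ with $f-P=O(|x|^k)$ at $0$. The functions $f$ and $P$ lie in a common finite-dimensional $\gamma^*$-stable space. The spectral projection $Q$ of that space onto its generalized $\lambda$-eigenspace is a polynomial in $\gamma^*$. Hence $QP\in\C[X]$, and
\[
 e=f-QP=Q(f-P)
\]
is a generalized $\lambda$-eigenfunction that is $O(|x|^k)$ at $0$.

For fixed $x\in X$, the sequence $\lambda^{-n}e(\gamma^nx)$, $n\ge0$, is therefore a polynomial in $n$. It is also $O\bigl((\sigma^k/|\lambda|)^n\bigr)$, so it tends to $0$ and must vanish identically. Taking $n=0$ gives $f=QP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zariski}]
Let $A=\C[X]$, and let $D=\operatorname{Der}_\C A$ be the space of algebraic vector fields on $X$. Under pullback, both are \emph{rational} $H$-modules, that is, unions of finite-dimensional algebraic representations. For $A$, filter by degree. For $D$, restriction to linear functions gives an equivariant embedding $D\subset A\otimes\C^N$. We use the following observation twice.

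\begin{quote}
$(*)$ If $U$ is a rational $H$-module and a linear map $L\colon U\to\cO(C)$ commutes with $\gamma$, then $L$ commutes with $H$.
\end{quote}
Indeed, $L(U)\subset A$ by Lemma~\ref{finite}. So for each $u\in U$, the equation $L(h^*u)=h^*L(u)$ is a Zariski closed condition on $h\in H$, and it holds on $\langle\gamma\rangle$.

Let $V$ be the holomorphic vector field generating $G$. It has no zeros, because $\gamma$ has no fixed point in $C$, and it spans $\ker d\pi$. Applying $(*)$ to the map $A\to\cO(C)$, $f\mapsto Vf$, shows that $H$ preserves $V$. Thus $H$ commutes with $G$, and it acts on $M$ and on $\pi^*\cT$.

For $f,f'\in A$, the $1$-form $(Vf)\,df'-(Vf')\,df$ annihilates $V$, so it is a section of $\pi^*T^*$. These forms span the fibre at each $x\in C$: choose $f$ with $Vf(x)=1$ and let $f'$ vary. Likewise the sections $d\pi(v)$, $v\in D$, span each fibre of $\pi^*T$, because algebraic vector fields on an affine variety span the tangent space at every smooth point. Taking tensor products gives an $H$-equivariant linear map
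\[
 \tau\colon U=(A\otimes A)^{\otimes p}\otimes D^{\otimes q}\longrightarrow H^0(C,\pi^*\cT^*)
\]
whose image spans every fibre.

Let $\psi\in H^0(C,\pi^*\cT)$ be the pullback of a holomorphic tensor on $M$. It is $\gamma$-invariant, so $L(u)=\langle\psi,\tau(u)\rangle$ commutes with $\gamma$. By $(*)$, for all $h\in H$ and $u\in U$,
\[
 \langle h^*\psi-\psi,\;\tau(h^*u)\rangle=h^*L(u)-L(h^*u)=0 .
\]
Hence $h^*\psi=\psi$.
\end{proof}

\end{document}
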